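\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Tr}[1]{\langle #1\rangle}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pf}{pf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Bulk Universality for Real Matrices via a Single Invariant Subspace}
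\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Osman's theorem that the bulk correlation functions of $A+\sqrt{t}B$, with $B$ a real Ginibre matrix and $t\geq N^{-1/3+\epsilon}$, converge pointwise and at a polynomial rate to their Ginibre limits. All the marked eigenvalues are extracted at once. The two integrals which result are governed by the same determinant, so one Taylor expansion evaluates both. We deduce bulk universality for real matrices with independent and identically distributed entries, using no local law beyond the one for a single resolvent.
\end{abstract}

\section{Introduction}
On the scale of the mean spacing, the eigenvalues of a large random matrix are expected to forget the distribution of its entries. For Hermitian matrices this is usually proved by establishing a local law, treating matrices with a small Gaussian component, and removing that component by comparison \cite{EPRSY}. For non-Hermitian matrices with independent entries, Tao and Vu \cite{TV15} proved universality when four moments are Gaussian. The moment condition was removed at the edge by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CESedge}, in the bulk of complex matrices by Maltsev and Osman \cite{MO}, and in the bulk of real matrices by Osman \cite{Osman}. Dubova and Yang \cite{DY} independently treated real matrices away from the real axis. We know of no proof other than \cite{Osman} that covers the real axis.

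The difficulty lies in the Gaussian step. In \cite{Osman} the eigenvalues are split off one at a time. Each produces a measure on a sphere or a Stiefel manifold that depends on the earlier steps, and normalisation and concentration estimates are proved for three kinds of such measures. An average of characteristic polynomials is then analysed in four regimes. We shorten this in three ways.
\begin{enumerate}
\item We split off one invariant subspace containing all the marked eigenvalues. There is then a single Stiefel integral, in which the characteristic polynomials leave behind only a polynomial. Wick's theorem replaces the concentration estimates.
\item The Stiefel integral and the average of characteristic polynomials are integrals of $e^{-\Phi/2}$ and $e^{\Phi/2}$ for the same function $\Phi$, which we expand once (Lemma \ref{lem:expand}). The dependence on $A$ visibly cancels. Since $A=0$ is allowed, no numerical constant or group integral has to be computed.
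\item The tails in all regimes come from one concavity inequality and one Schur complement (Lemma \ref{lem:tails}).
\end{enumerate}
The argument tolerates a loss of $N^{\delta}$ in its hypotheses. For $t=N^{-\epsilon}$ they then follow from the single-resolvent local law, and the two-resolvent laws used in \cite{Osman,DY} are not needed.

The overall plan remains that of \cite{MO,Osman}, and so does the Fourier representation of the Stiefel integral. We remove absolute values with the spin variables of Tribe and Zaboronski \cite{TZ}, in the manner of \cite{Osman}. The duality formula for characteristic polynomials is from \cite{TZ,LZ}. The change of variables in Section \ref{sec:subspace} is a block version of those in \cite{EKS,Edelman}; related formulae for complex matrices appear in \cite{LZ,Zhang,Fyodorov,Han}, and a similar cancellation of Gaussian determinants occurs in \cite{Han}. The Schur complement in Lemma \ref{lem:tails} extends an identity of \cite{DY}. The comparison in Section \ref{sec:iid} follows \cite{TV15}. Borrowed steps are proved again below. The only results from random matrix theory that we quote are the Ginibre formulae and Propositions \ref{prop:local} and \ref{prop:least}.

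\section{Main Results}
\paragraph{Notation} We write $\|M\|$ and $\|M\|_2$ for the operator and Hilbert--Schmidt norms, $|M|^2=M^*M$ and $\Tr{M}=N^{-1}\tr M$. A $GinOE(N)$ matrix has independent real Gaussian entries with mean zero and variance $1/N$. For a real $N\times N$ matrix $A$, $z\in\C$ and $\eta>0$, let $A_z=A-z$ and
\begin{gather*}
H_z=(\eta^2+A_z^*A_z)^{-1},\qquad \wt H_z=(\eta^2+A_zA_z^*)^{-1},\qquad Y_z=A_zH_z=\wt H_zA_z,\\
\mc G_z=\begin{pmatrix}\eta&A_z\\-A_z^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}\eta\wt H_z&-Y_z\\Y_z^*&\eta H_z\end{pmatrix}.
\end{gather*}
Note that $\mc G_z^*\mc G_z=\mc G_z\mc G_z^*=\wt H_z\oplus H_z$.

The correlation function $\rho_X^{(k,l)}$ of a real random matrix $X$ is the intensity of ordered tuples of distinct eigenvalues, $k$ of them real and $l$ of them in the upper half-plane $\C_+$. With $m=k+2l$ we put
\[
\rho_X^{(k,l)}(w;z,\sigma)=(N\sigma)^{-m/2}\rho_X^{(k,l)}\bigl(z+w/\sqrt{N\sigma}\bigr).
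\]
In the \emph{real bulk}, $z\in\R$ and $w\in\Omega=\R^k\times\C_+^l$. In the \emph{complex bulk}, $z\in\C_+$, $k=0$ and $w\in\Omega=\C^l$. For $X\sim GinOE(N)$, fixed $|z|<1$ and $\sigma=1$, the limit as $N\to\infty$ is denoted by $\rho^{(k,l)}_{GinOE}$. It is Pfaffian in the real bulk and determinantal in the complex bulk \cite{BS,FN,SW}.

\begin{definition}
The pair $(A,t)$ is \emph{$\kappa$-regular} at a point $z$ with $|z|\le1$ if there is an $\eta>0$ such that $t\Tr{H_z}=1$ and, for this $\eta$ and
\[
\sigma_z^A=\eta^2\Tr{H_z\wt H_z}+|\Tr{H_z^2A_z}|^2/\Tr{H_z^2},
\]
the following hold.
\begin{enumerate}[(R1)]
\item $\|A\|\le\kappa$, $\ \kappa^{-1}\le\eta/t\le\kappa$, $\ \eta^3\Tr{H_z^2}\ge\kappa^{-1}$ and $\sigma_z^A\le\kappa$.
\item $\eta^2\Tr{\wt H_zH_\zeta}\ge\kappa^{-1}t/(t+|z-\zeta|^2)$ for all $\zeta\in\C$.
\item In the complex bulk, $\Im z\ge\kappa^{-1}$ and $\kappa^{-1}\le\eta^2\Tr{H_zH_{\bar z}}\le\kappa$.
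\end{enumerate}
\end{definition}

\begin{theorem}\label{thm1}
Fix $\epsilon>0$, $k$, $l$ and a bounded set $\Omega_0\subset\Omega$. There is a $\delta=\delta(\epsilon,k,l)>0$ with the following property. Let $N^{-1/3+\epsilon}\le t\le1$, let $(A,t)$ be $N^\delta$-regular at $z$, and let $A_t=A+\sqrt tB$ with $B\sim GinOE(N)$. Then, in either bulk,
\[
\rho^{(k,l)}_{A_t}(w;z,\sigma_z^A)=\rho^{(k,l)}_{GinOE}(w)+O(N^{-\delta})
\]
for almost every $w\in\Omega_0$, uniformly in $w$, $A$, $t$ and $z$.
\end{theorem}

This contains \cite[Theorem 2.1]{Osman}. There $\gamma<1/3$, $N^{-\gamma+\epsilon}\le t\le N^{-\epsilon}$, the bulk point $z$ is fixed, and $A$ belongs to a class $\mc X_N(\gamma,\omega)$ defined by conditions (C0)--(C3) for $N^{-\gamma}\le\eta\le10$. We check that these give regularity with constant $\kappa$. Condition (C0) bounds $\|A\|$. Condition (C1) says that $\eta\Tr{H_z}$ and $\eta^3\Tr{H_z^2}$ are of order one, so $t\Tr{H_z}=1$ has a solution $\eta$ of order $t$. Then (C2.1) with $\eta_1=\eta_2=\eta$ is (R2), and (C2.2) is the lower bound in (R3). In the notation of that paper, (C3.1) with $(B_1,B_2)=(F,F^*)$ and $(E_+,F)$ bounds $\eta^2\Tr{H_z\wt H_z}$ and $\eta\Tr{H_z^2A_z}$, hence $\sigma^A_z$. Finally, the trace in (C3.2) and the trace in (C3.1) at $(z,\bar z)$ with $B_1=B_2=E_+$ add up to $-2\eta^2\Tr{H_zH_{\bar z}+\wt H_z\wt H_{\bar z}}$. This gives the upper bound in (R3).

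The second result is \cite[Theorem 2.2]{Osman}.

\begin{theorem}\label{thm2}
Let $X=N^{-1/2}(\xi_{ij})$, where the $\xi_{ij}$ are i.i.d.\ copies of a real random variable $\xi$ with mean zero, variance one and all moments finite. Fix $z$ with $|z|<1$ and $\Im z\ge0$, and a Lipschitz function $f$ on $\Omega$ with bounded support. There is a $\delta>0$ such that
\[
\int_\Omega f(w)\rho_X^{(k,l)}(w;z,1)\dd w=\int_\Omega f(w)\rho^{(k,l)}_{GinOE}(w)\dd w+O(N^{-\delta}).
\]
\end{theorem}
If $X$ has no density, the left side means the expected sum of $f$ over tuples of distinct indices.

Section \ref{sec:prelim} contains the expansion of $\Phi$ and Section \ref{sec:subspace} the exact formulae. In Section \ref{sec:proof1} we reduce Theorem \ref{thm1} to Lemma \ref{lem:main}, which is proved in Section \ref{sec:main}. Theorem \ref{thm2} is proved in Section \ref{sec:iid}.

\section{Preliminaries}\label{sec:prelim}
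Until Section \ref{sec:iid} we assume the hypotheses of Theorem \ref{thm1}, with $\kappa=N^\delta$ and $N$ large. We write $a\lesssim b$ or $a=\wt O(b)$ if $|a|\le\kappa^Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. An exponent $C$ may depend on $k$, $l$ and exponents chosen before it, but not on $\delta$, which is chosen last. The symbol $c_*$ denotes nonzero constants that depend only on $k$, $l$ and the choice of bulk.

We multiply $A$, $A_t$, $z$ and $\eta$ by $\sqrt{N/t}$ and keep their names. Then $A_t=A+G$, where $G$ has standard Gaussian entries. Put
\[
h=\tr H_z^2,\qquad\mu=\tr H_z^2A_z,\qquad\sigma=\eta^2\tr H_z\wt H_z+|\mu|^2/h.
\]
This $\sigma$ is $t$ times the original $\sigma_z^A$, and the rescaled position of an eigenvalue $\lambda$ is $\sqrt\sigma(\lambda-z)$. Regularity gives
\begin{gather}
\tr H_z=1,\qquad\eta^2\approx Nt,\qquad\|A\|+|z|\lesssim\eta/t,\qquad h\approx\eta^{-2},\qquad\sigma\approx t,\label{eq:reg1}\\
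\eta^2\tr\wt H_zH_\zeta\gtrsim\frac{Nt}{N+|z-\zeta|^2}\gtrsim t^2\qquad\text{for }|\zeta|\lesssim\eta/t.\label{eq:reg2}
\end{gather}
Our small parameter is
\[
\theta=1/(t\eta)\lesssim N^{-3\epsilon/2}.
\]
We use without comment that $cH_\zeta\le H_\lambda\le CH_\zeta$ when $|\lambda-\zeta|\le\eta$, and likewise for $\wt H$ and for matrix-valued shifts.

In the complex bulk we also need
\[
y=\Im z\approx\eta/t,\quad\alpha=\eta^2\tr H_zH_{\bar z}\approx t,\quad\wt\alpha=\eta^2\tr\wt H_z\wt H_{\bar z},\quad\beta=1-\tr Y_zY_{\bar z}^*,\quad\tau=|\beta|^2-\alpha\wt\alpha.
\]
Since $\tr H_z=1$, we have $\alpha,\wt\alpha\le1$ and $|\beta|\le2$. In the real bulk we set $\alpha=\tau=1$.

\begin{lemma}\label{lem:traces}
For $\zeta\in\{z,\bar z\}$, let $\Gamma_\zeta$ be the $2\times2$ matrix of the traces $\tr H_\zeta Z$, where $Z$ runs over the blocks of $\mc G_z$. Then $\|\Gamma_\zeta^{-1}\|\lesssim\eta/t$ and $\det\Gamma_z=h\sigma$. In the complex bulk,
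\[
\det\Gamma_{\bar z}=\tau/4y^2,\qquad\tau\approx1,\qquad2\Re\beta-\alpha-\wt\alpha\approx1.
\]
\end{lemma}
\begin{proof}
The entries of $\Gamma_z$ are $\eta\tr H_z\wt H_z$, $-\mu$, $\bar\mu$ and $\eta h$. They are $\wt O(1/\eta)$, and the determinant is $h\sigma\approx t/\eta^2$.

In the complex bulk, substitute $A_{\bar z}^*=A_z^*-2iy$ and $A_z=A_{\bar z}-2iy$ in
\[
1-\beta=\tr H_{\bar z}A_{\bar z}^*A_zH_z=\tr\wt H_zA_zH_{\bar z}A_{\bar z}^*.
\]
The two expressions give, in turn,
\[
2iy\tr H_{\bar z}Y_z=\beta-\alpha,\qquad4y^2\tr H_{\bar z}\wt H_z=2\Re\beta-\alpha-\wt\alpha.
\]
So the entries of $\Gamma_{\bar z}$ are $\wt O(t/\eta)$, and $4y^2\det\Gamma_{\bar z}=\alpha(2\Re\beta-\alpha-\wt\alpha)+|\beta-\alpha|^2=\tau$. By \eqref{eq:reg2} we have $2\Re\beta-\alpha-\wt\alpha\gtrsim1$, and hence $\tau\ge(\Re\beta)^2-(\alpha+\wt\alpha)^2/4\gtrsim1$.
\end{proof}

Let $V\in\R^{N\times m}$ satisfy $V^TV=1$, let $(V,V_\perp)$ be orthogonal, and put $A_V=V_\perp^TAV_\perp$. Primes denote resolvents of $A_V$, extended by zero on the range of $V$. With $\hat V=V\oplus V$, block inversion gives, for every $\zeta$ and every positive value of $\eta$,
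\begin{equation}\label{eq:minor}
\mc G_\zeta'=\mc G_\zeta-\mc G_\zeta\hat V(\hat V^*\mc G_\zeta\hat V)^{-1}\hat V^*\mc G_\zeta,\qquad
\frac{\det(\eta^2+|A_V-\zeta|^2)}{\det(\eta^2+|A_\zeta|^2)}=\det\hat V^*\mc G_\zeta\hat V\le\eta^{-2m}.
\end{equation}
Thus $\mc G_\zeta'-\mc G_\zeta$ has rank at most $2m$ and norm at most $2/\eta$. The trace of a product of two $H$'s changes by $O(\eta^{-4})=O(\theta^2t^2/\eta^2)$, so $h\approx\eta^{-2}$ and \eqref{eq:reg2} remain true for $A_V$. We put $D(V)=\det\hat V^*\mc G_z\hat V\in(0,1]$.

Let $\bz=\diag(z_1,\dots,z_m)$ be $z1_m$ in the real bulk and $z1_l\oplus\bar z1_l$ in the complex bulk. Define $\boldsymbol\mu$ from $\mu$ in the same way. An $m\times m$ matrix splits as $p=p^d+p^o$, where $p^d$ is block diagonal and $p^o$ consists of the off-diagonal $l\times l$ blocks $p_{12},p_{21}$. In the real bulk there is only one block and $p^o=0$. On $\C^N\otimes\C^m$ we write $A-p$ for $A\otimes1-1\otimes p$.

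For complex $m\times m$ matrices $p,q,b,\wt b$, with $b$ and $\wt b$ block diagonal, define
\[
\Phi=\log\det\begin{pmatrix}\eta+p&A-\bz-b\\-(A-\bz)^*+\wt b&\eta+q\end{pmatrix}-\tr(\eta+p)(\eta+q).
\]
The trace is over $\C^m$, and the logarithm is continued from its real value at the origin. Replacing $A$ by $A_V$ defines $\Phi_V$. We call the arguments \emph{admissible} if
\[
\|p\|+\|q^d\|+\sqrt t\,\bigl(\|q^o\|+\|b\|+\|\wt b\|\bigr)\lesssim1.
\]

\begin{lemma}\label{lem:expand}
For admissible arguments, $\Phi_V=\Phi+m\log D(V)+\wt O(\theta)$ and
\begin{equation}\label{eq:expand}
\Phi=\chi+\sigma\tr b\wt b-\frac h2\tr\bigl(\eta(p+q)^d-r\bigr)^2-\mc M(p,q)+\wt O(\theta).
\end{equation}
Here $\chi$ depends on the arguments only through the spectra of the blocks of $b$ and $\wt b$, and
\[
r=(\boldsymbol\mu\wt b+\bar{\boldsymbol\mu}b)/h=\wt O(\eta),\qquad
\mc M=\tr\bigl(\wt\alpha\,p_{12}p_{21}+\alpha\,q_{12}q_{21}+\beta\,q_{12}p_{21}+\bar\beta\,p_{12}q_{21}\bigr).
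\]
In the real bulk $\mc M=0$.
\end{lemma}
\begin{proof}
The matrix in the determinant is $\mc G^{-1}+E$, where $\mc G=\bigoplus_a\mc G_{z_a}$ and $E=\bigl(\begin{smallmatrix}p&-b\\\wt b&q\end{smallmatrix}\bigr)$. We have $\|\mc G\|\le1/\eta$, $\|\mc G\|_2\le C$, $\|E\|\lesssim t^{-1/2}$ and
\begin{equation}\label{eq:GEG}
\|\mc GE\mc G\|_2^2\le C\eta^{-2}\Bigl(\|p\|^2+\|q^d\|^2+\alpha\|q^o\|^2+\sigma\|b\|^2+\sigma\|\wt b\|^2\Bigr)\lesssim\eta^{-2}.
\end{equation}
For $n\ge3$ we use $|\tr(\mc GE)^n|\le\|\mc GE\mc G\|_2\|E\|^2\|\mc G\|_2\|\mc GE\|^{n-3}$. Since $\|\mc GE\|\le1/2$, this gives
\[
\log\det(1+\mc GE)=\tr\mc GE-\tfrac12\tr(\mc GE)^2+\wt O(\theta).
\]
Multiply out, using $\tr H_z=1$, $\tr Y_zY_z^*=1-\eta^2h$ and $\tr Y_zH_z=\tr Y_z\wt H_z=\mu$. The diagonal block belonging to $z$ contributes
\[
\eta\tr(p+q)+\tr pq-\frac{\eta^2h}2\tr(p+q)^2+\eta\tr(p+q)(\mu\wt b+\bar\mu b)+\eta^2\tr(H_z\wt H_z)\tr b\wt b,
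\]
plus multiples of $\tr b$, $\tr b^2$, $\tr\wt b$ and $\tr\wt b^2$. The block belonging to $\bar z$ contributes the same with conjugate coefficients. The off-diagonal blocks contribute $\tr p^oq^o-\mc M$. Subtracting $\tr(\eta+p)(\eta+q)$ and completing the square gives \eqref{eq:expand}. The bound on $r$ follows from $|\mu|^2\le h\sigma$.

By \eqref{eq:minor}, passing to $A_V$ adds $m\log D(V)$ to the constant term, changes the next two terms by $O(\|E\|/\eta)=\wt O(\theta)$, and preserves the bounds on the remainder.
\end{proof}

Differentiate the expansion of $\Phi_V$ in $q_{aa}$ at $p=q=0$, with $b$ diagonal and $\wt b=b^*$, and apply Cauchy's estimate to the error. This gives
\begin{equation}\label{eq:trH}
\tr H_\lambda'=1+\wt O(1/\eta)\qquad\text{if }|\lambda-z_a|\lesssim t^{-1/2}.
\end{equation}

\section{Invariant Subspaces}\label{sec:subspace}
The \emph{spin} $e(u)$ of a real eigenvalue $u$ is $(-1)^n$, where $n$ is the number of real eigenvalues greater than $u$. Define $\hat\rho^{(k,l)}$ like $\rho^{(k,l)}_{A_t}$, but with each tuple weighted by the product of the spins of its real members.

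For a real $m\times m$ matrix $T$ and a function $\Pi$ on $\R^{N\times m}=\R^N\otimes\R^m$, let
\[
K(T,\Pi)=(2\pi)^{-Nm/2}\int\delta(V^TV-1)\,e^{-\frac12\|(A-T)V\|_2^2}\,\Pi(V)\dd V,
\]
where $(A-T)V=AV-VT^T$. Let $\Lambda=\diag(\lambda_1,\dots,\lambda_m)$ list the eigenvalues of $T$, let $G'$ be a standard Gaussian matrix of size $N-m$, and put
\[
J(T)=K\Bigl(T,\ \E\prod_{j=1}^m\det(A_V+G'-\lambda_j)\Bigr).
\]

\begin{proposition}\label{prop:subspace}
The function $\hat\rho^{(k,l)}$ is $\pm c_*$ times the density of the eigenvalues of $T$ under the signed measure $J(T)\dd T$, restricted to matrices with $k$ real eigenvalues. If $k$ is even, the sign depends only on $k$.
\end{proposition}
\begin{proof}
If $X$ has simple spectrum, its real invariant subspaces of dimension $m$ correspond to the conjugation-invariant sets of $m$ eigenvalues. Given such a subspace with orthonormal basis $V$, write $XV=VT^T$ and $X'=V_\perp^TXV_\perp$. Then $X$ is parametrised by the subspace, $T$ and $XV_\perp$. Moving $V$ to $V+V_\perp Z$ changes the block $V_\perp^TXV$, to first order, by $ZT^T-X'Z$. The other three blocks are free coordinates. So the Jacobian is $\prod_j|\det(X'-\lambda_j)|$.

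The density of $X=A+G$ is $(2\pi)^{-Nm/2}e^{-\frac12\|AV-VT^T\|_2^2}$ times the density of $XV_\perp$, under which $X'$ has the law of $A_V+G'$. The volume of the Grassmannian lifts to $c_*\delta(V^TV-1)\dd V$. Finally, the sign of $\prod_j\det(X'-\lambda_j)$ is $(-1)^{k(N-m)+k(k-1)/2}$ times the product of the spins of the real $\lambda_j$. The area formula completes the proof.
\end{proof}

For $w\in\Omega$, let $\bw$ be the $m\times m$ diagonal matrix listing the coordinates of $w$ and then the conjugates of the last $l$ of them. In the real bulk, let $g(w)$ be the density of the eigenvalues under $e^{-\|b\|_2^2/2}\dd b$ on $\R^{m\times m}$. In the complex bulk, use $e^{-\|b\|_2^2}\dd b$ on $\C^{l\times l}$. From the explicit formulae \cite{Edelman,Ginibre} we need only
\begin{equation}\label{eq:g}
g(w)\le C(1+\|\bw\|)^Ce^{-\|\bw\|_2^2/2}.
\end{equation}

For a complex skew-symmetric $m\times m$ matrix $S$, let
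\[
M=\begin{pmatrix}S&A_V-\Lambda\\-(A_V^T-\Lambda)&S^*\end{pmatrix}.
\]
Let $\mc P_V(S)=\pm\pf M$, with the sign that makes $\mc P_V(0)=\prod_j\det(A_V-\lambda_j)$ a polynomial identity.

\begin{lemma}[\cite{TZ,LZ}]\label{lem:duality}
We have $\E\prod_j\det(A_V+G'-\lambda_j)=\pi^{-m(m-1)/2}\int e^{-\|S\|_2^2/2}\mc P_V(S)\dd S$.
\end{lemma}
\begin{proof}
Write the product as the Berezin integral of $\exp\sum_j\bar\psi_j\cdot(A_V+G'-\lambda_j)\psi_j$. The average over $G'$ produces $\exp(-\sum_{i<j}(\bar\psi_i\cdot\bar\psi_j)(\psi_i\cdot\psi_j))$. This is the average of $\exp\sum_{i<j}(S_{ij}\bar\psi_i\cdot\bar\psi_j-\bar S_{ij}\psi_i\cdot\psi_j)$ over standard complex Gaussians $S_{ij}$. The exponent is now the quadratic form of $M/2$, whose Berezin integral is $\mc P_V(S)$.
\end{proof}

Thus $J(T)=c_*\int J(T,S)\dd S$, where $J(T,S)=e^{-\|S\|_2^2/2}K(T,\mc P_V(S))$.

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}
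We first express $\rho$ through $\hat\rho$, following \cite{Osman}.

\begin{lemma}\label{lem:spin}
There are integers $c_a$, indexed by the subsets $a\subset\{1,\dots,k\}$ and depending only on $a$ and $k$, such that for $u_1<\dots<u_k<u_{k+1}=\infty$,
\[
\rho^{(k,l)}_{A_t}(u,\cdot)=\sum_ac_a\int\hat\rho^{(k+|a|,l)}(u,v,\cdot)\prod_{j\in a}1_{u_j<v_j<u_{j+1}}\dd v_j.
\]
If $k\in a$ and $k+|a|$ is odd, then $c_a=0$.
\end{lemma}
\begin{proof}
Let $u_1<\dots<u_k$ be eigenvalues with spins $e_j$, and let $s_j$ be the sum of the spins of the eigenvalues in $(u_j,u_{j+1})$. Spins alternate, so $e_j=-e_{j+1}-2s_j$ for $j<k$, and $e_k=1-2s_k$. Hence
\[
e_j\cdots e_k=-e_{j+2}\cdots e_k-2s_je_{j+1}\cdots e_k\qquad(j<k).
\]
Iterating gives $e_1\cdots e_k=\sum_ac_a\prod_{j\in a}s_j$. The parity of the degree changes only when $e_k$ is replaced by $1$, and the resulting term does not contain $s_k$. Multiply by $e_1\cdots e_k$, so that the left side becomes $1$, and take intensities.
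\end{proof}

For even $m$, let $\mc W$ be the compact manifold of skew-symmetric unitary matrices $W$ with $W\bz W^*=\bar\bz$. In the real bulk the last condition is empty. In the complex bulk it says that $W=\bigl(\begin{smallmatrix}0&U\\-U^T&0\end{smallmatrix}\bigr)$ with $U$ unitary. With $\mathrm dW$ the normalised volume, put
\[
I(\bw)=\int_{\mc W}e^{\frac12\tr\bw W\bw W^*}\dd W,\qquad\text{so that}\quad|I(\bw)|\le e^{\|\bw\|_2^2/2}.
\]

\begin{lemma}\label{lem:main}
Express $\hat\rho^{(k,l)}$ in the rescaled variables $w$. Let these range over a fixed bounded set, except possibly for one real variable $x$. There is a constant $C_1$ such that, almost everywhere:
\begin{enumerate}[(i)]
\item if $k$ is odd and $x$ is also bounded, then $|\hat\rho^{(k,l)}|\le e^{-\kappa}$;
\item if $k$ is even and $|x|>\kappa^{C_1}$, then $|\hat\rho^{(k,l)}|\le e^{-\kappa}/x^2$;
\item if $k$ is even and $\|\bw\|\le\kappa^{C_1}$, then $\hat\rho^{(k,l)}=c_*g(w)I(\bw)+\wt O(\theta)$.
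\end{enumerate}
\end{lemma}

We prove this in the next section.

\begin{proof}[Proof of Theorem \ref{thm1}]
Insert Lemma \ref{lem:main} in Lemma \ref{lem:spin}; when $k=0$ we simply have $\rho=\hat\rho$. Only $v_k$ has an unbounded range, and it occurs only in terms with an even number of real variables. The main term in (iii) has Gaussian decay in $x$. Indeed, \eqref{eq:g} holds, and $\tr\bw W\bw W^*=\sum_{i,j}\bw_{ii}\bw_{jj}|W_{ij}|^2=O(1+|x|)$ because $W_{ii}=0$. It follows that
\[
\rho_{A_t}^{(k,l)}(w;z,\sigma^A_z)=\mc R(w)+\wt O(\theta),
\]
where $\mc R$ depends only on $k$, $l$ and the choice of bulk. For small $\delta$ the error is $O(N^{-\delta})$.

To identify $\mc R$, take $A=0$, $t=1$ and a fixed $|z|<1$, in the original scale. Then $\eta^2=1-|z|^2$, $H_z=\wt H_z=1$ and $\sigma_z^A=1$, and (R1)--(R3) hold with constant $\kappa$. As $A_t\sim GinOE(N)$, we obtain $\mc R=\rho^{(k,l)}_{GinOE}$.
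\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:main}
We apply Proposition \ref{prop:subspace} with $\Lambda=\bz+\bw/\sqrt\sigma$.

Large $T$ play no role. If $\|T\|\ge\kappa^C\eta/t$ with $C$ large, then $\|(A-T)V\|_2\ge\|T\|_2/2$, and the rest of the integral is at most $(C\|T\|)^{Nm}$. So $|J(T)|\le e^{-\|T\|_2^2/16}$, and by \eqref{eq:g} for real matrices the contribution is within all the errors of Lemma \ref{lem:main}.

From now on $\|T\|\lesssim\eta/t$. We call a contribution to $J(T)$ \emph{negligible} if it is $O(e^{-\kappa^2})$. Compare it with the Gaussian weight $e^{-\|T\|_2^2/N^C}$ and use \eqref{eq:g} again. It changes $\hat\rho$ by at most $N^Ce^{-\kappa^2}$, and only for $|x|\le N^C$, so it too can be discarded.

\subsection{Tail bounds}
Let $Q_0>0$ be a real symmetric $m\times m$ matrix and let $\Pi$ be a polynomial. Multiply the integrand of $K$ by $e^{-\frac12\tr Q_0(V^TV-1)}=1$ and apply Fourier inversion to the delta function. This gives
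\begin{equation}\label{eq:fourier}
K(T,\Pi)=c_*\int e^{\frac12\tr Q}\det(Q+|A-T|^2)^{-1/2}\,\E_Q\Pi\dd\hat Q,\qquad Q=Q_0+i\hat Q.
\end{equation}
Here $\hat Q$ is real symmetric, and $\E_Q$ is given by Wick's theorem with covariance $(Q+|A-T|^2)^{-1}$.

Let $\mc C_0=(Q_0+|A-T|^2)^{-1}$ and $\hat R=\mc C_0^{1/2}\hat Q\mc C_0^{1/2}$. The modulus of the factor in front of $\E_Q\Pi$ is its value at $Q_0$ times $\det(1+\hat R^2)^{-1/4}$. By the min-max principle, $\hat R$ has $N$ eigenvalues of modulus at least $\|\hat Q\|/\|\mc C_0^{-1}\|$, so
\begin{equation}\label{eq:decay}
\det(1+\hat R^2)\ge\bigl(1+\|\hat Q\|^2/\|\mc C_0^{-1}\|^2\bigr)^N.
\end{equation}
This justifies the inversion and shows that
\begin{equation}\label{eq:chernoff}
K(T,1)\le(N+\|Q_0\|)^C\,e^{\frac12\tr Q_0}\det(Q_0+|A-T|^2)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:tails}
If $C_1$ is large enough, $J(T)$ is negligible in cases (i) and (ii). In case (iii) we may assume, up to negligible terms, that
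\begin{enumerate}[(a)]
\item $S$ is within distance $\wt O(1)$ of $\eta\mc W$;
\item in a Schur form of $T$ with diagonal $\Lambda$, the entries $T_{ij}$ with $i<j$ are $\wt O(t^{-1/2})$ if $z_i=z_j$, and $\wt O(t^{-1})$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii), give the eigenvalue corresponding to $x$ the index $m$, call it \emph{far}, and put $\eta_m^2=1+(SS^*)_{mm}$. All other indices, in all cases, are \emph{near} and have $\eta_j=\eta$. Let $Q_0=\diag(\eta_j^2)$. In this proof resolvents at $\lambda_j$ or $\bar\lambda_j$ are taken at $\eta_j$. Define
\[
\Delta^2=\sum_{i,j\text{ near},\ z_i=z_j}|(SS^*-\eta^2)_{ij}|^2,\qquad
\Sigma=\sum_{i,j}|S_{ij}|^2|\lambda_i-\bar\lambda_j|^2\tr\wt H'_{\lambda_i}H'_{\bar\lambda_j}.
\]
Every nonzero entry of $S$ has a near index, so $\|S\|^2\le C(\eta^2+\Delta)$.

\emph{The Pfaffian.} Let $M_0$ be block diagonal, with the $m$ blocks $(\wt H'_{\lambda_j})^{-1}$ followed by the $m$ blocks $(H'_{\bar\lambda_j})^{-1}$, acting on $\C^{N-m}$. Then
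\[
MM^*-M_0=\begin{pmatrix}SS^*-Q_0&S\bar\Lambda-\Lambda S\\(S\bar\Lambda-\Lambda S)^*&S^*S-Q_0\end{pmatrix}.
\]
Put $1+R=M_0^{-1/2}MM^*M_0^{-1/2}$. A positive semi-definite matrix with $2m$ diagonal blocks is at most $2m$ times its block diagonal, so $0\le1+R\le C(1+\Delta/\eta^2)$. Since $\log(1+s)\le s-s^2/(2\max(1,1+s))$,
\[
|\mc P_V(S)|=\det(MM^*)^{1/4}\le\det M_0^{1/4}\exp\Bigl(\frac14\tr R-\frac{c\|R\|_2^2}{1+\Delta/\eta^2}\Bigr).
\]
We estimate the three terms. By \eqref{eq:minor}, $\det M_0^{1/4}\le\prod_j\det(\eta_j^2+|A_{\lambda_j}|^2)^{1/2}$. By \eqref{eq:trH}, and because a far index contributes a negative term,
\[
\tfrac14\tr R=\tfrac12\sum_j\bigl((SS^*)_{jj}-\eta_j^2\bigr)\tr H'_{\lambda_j}\le\tfrac12\|S\|_2^2-\tfrac12\tr Q_0+1+\wt O(\Delta/\eta).
\]
Lastly, $\|R\|_2^2\gtrsim\Delta^2/\eta^2+\Sigma$.

\emph{The Stiefel integral.} The function $J(T,S)$ is invariant under orthogonal conjugation of $T$. In case (ii) we may therefore assume that the last row of $T$ is $(0,\dots,0,\lambda_m)$. A unitary matrix commuting with $Q_0$ then makes $T$ upper triangular with diagonal $\Lambda$. Let $T_j$ be the leading $(j-1)\times(j-1)$ corner, and let $\mathbf t_j$ be the part of column $j$ above the diagonal. Successive Schur complements give
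\begin{equation}\label{eq:schur}
\det(Q_0+|A-T|^2)=\prod_j\det\Bigl(\eta_j^2+|A_{\lambda_j}|^2+\eta^2\,\mathbf t_j^*\bigl(\eta^2+|(A-T_j)^*|^2\bigr)^{-1}\mathbf t_j\Bigr).
\end{equation}
This equals $e^{2\mc L}\prod_j\det(\eta_j^2+|A_{\lambda_j}|^2)$ for some $\mc L\ge0$.

Multiply the bound on the Pfaffian by \eqref{eq:chernoff} and by $e^{-\|S\|_2^2/2}$. The determinants, $\tr Q_0$ and $\|S\|_2^2$ all cancel. The terms $\wt O(\Delta/\eta)$ and $C\log(N+\|Q_0\|)$ can be absorbed, leaving
\begin{equation}\label{eq:master}
\log|J(T,S)|\le\kappa^C-\mc L-\kappa^{-C}\,\frac{\Delta^2/\eta^2+\Sigma}{1+\Delta/\eta^2}.
\end{equation}

\emph{Consequences.} By \eqref{eq:master} we may assume $\Delta\lesssim\eta$, and then $\|S\|\le C\eta$. A skew-symmetric matrix of odd size is singular. In case (i) this forces $\Delta\ge\eta^2$, so nothing remains.

In case (ii) the near block of $S$ is singular, so $\sum_i|S_{im}|^2\ge\eta^2-\Delta\ge\eta^2/2$. As $\eta_m\le C\eta$, \eqref{eq:reg2} gives $\Sigma\gtrsim\min(x^2,\eta^2)$. No exponent in this case has depended on $C_1$, so a large $C_1$ makes $J(T)$ negligible.

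In case (iii) in the real bulk, $\|SS^*-\eta^2\|\lesssim\eta$. The unitary polar factor of $S$ is skew-symmetric, which gives (a). In the complex bulk, $\Sigma\gtrsim\|S^d\|^2$ by \eqref{eq:reg2}. So we may assume $\|S^d\|\lesssim1$, and the polar decomposition of the block $S_{12}$ gives (a).

For (b), suppose that the off-diagonal entries of $T_j$ are at most $\eta$ in modulus. The last term in the $j$th factor of \eqref{eq:schur} is then at least $c\eta^2\sum_{i<j}|T_{ij}|^2\wt H_{z_i}$. Hence, for each $i<j$,
\[
\mc L\ge c\min(|T_{ij}|,\eta)^2\,\eta^2\tr\wt H_{z_i}H_{z_j}.
\]
By \eqref{eq:reg2}, $\eta^2\tr\wt H_{z_i}H_{z_j}$ is $\gtrsim t$ if $z_i=z_j$, and $\gtrsim t^2$ otherwise. If some entry exceeds $\eta$, the first column containing one gives $\mc L\gtrsim\theta^{-2}$. If none does, the bound holds for all $i<j$. Together with \eqref{eq:master} this proves (b).
\end{proof}

It remains to treat case (iii).

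\subsection{The integral over $S$}
Let $d_-=\dim\mc W$, which is $m(m-1)/2$ in the real bulk and $l^2$ in the complex bulk. The normal space to $\mc W$ at $W$ consists of the skew-symmetric matrices $pW$ with $p^d$ Hermitian, and $p^d$ ranges over a real space of dimension $d_-$. By Lemma \ref{lem:tails}(a) we can use normal coordinates:
\[
S=(\eta+p)W,\qquad\|p\|\lesssim1,\qquad\mathrm dS=c_*\eta^{d_-}\bigl(1+\wt O(1/\eta)\bigr)\dd W\dd p.
\]
Multiplying $M$ by $1\oplus W$ on the left and by $W^*\oplus1$ on the right shows that
\begin{equation}\label{eq:pfPhi}
e^{-\|S\|_2^2/2}\mc P_V(S)=e^{\Phi_V/2}\qquad\text{at}\quad q=p^*,\quad b=\bw/\sqrt\sigma,\quad\wt b=WbW^*.
\end{equation}
By continuity it suffices to check the sign at $p=b=0$. There $\det M=\det(\eta^2+|A_V-z|^2)^m$ never vanishes, so we may deform $A_V$ and $z$ to zero. Then $\mc P_V(S)=\pm|\pf S|^{2(N-m)}$, and the sign is $+$ by Lemma \ref{lem:duality}, since $m$ is even.

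By Lemma \ref{lem:expand}, \eqref{eq:pfPhi} equals
\[
\bigl(1+\wt O(\theta)\bigr)D(V)^{m/2}e^{\chi/2}\,e^{\frac12\tr\bw W\bw W^*}\exp\Bigl(-\frac h4\tr(2\eta p^d-r)^2-\frac12\mc M(p,p^*)\Bigr),
\]
and $\chi$ does not depend on $W$. The integrals over $p^d$ and $p^o$ are Gaussian.

For $p^d$, note that $rW=b'W+Wb'$, where $b'=\bar{\boldsymbol\mu}b/h$ is diagonal. So $rW$ is skew-symmetric, and $r$ lies in the complexification of the range of $p^d$. The integral is therefore $c_*(\eta^2h)^{-d_-/2}$. The anti-Hermitian part of $r$ is $O(h^{-1/2})$, because $|\mu|^2\le h\sigma$ and only a real coordinate of $w$ can be large. Hence the integral of the modulus has the same order.

For $p^o$, in the complex bulk, put $a=S_{11}$ and $a'=\bar US_{22}U^*$, using the $l\times l$ blocks of $S$. Then
\[
\tfrac12\mc M(p,p^*)=\sum_{i<j}\Bigl(\bar\beta|a_{ij}|^2+\beta|a'_{ij}|^2+\wt\alpha\,a_{ij}a'_{ij}+\alpha\,\overline{a_{ij}a'_{ij}}\Bigr).
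\]
The real part is $\gtrsim\|p^o\|^2$ by Lemma \ref{lem:traces}, and each pair $i<j$ integrates to $\pi^2/\tau$.

If the window $\|p\|\le\kappa^C$ is wide enough, the Gaussian tails outside it are within the error. Since $D(V)>0$, the relative error passes through the integral over $V$. Up to a negligible term we obtain
\begin{equation}\label{eq:Sint}
J(T)=c_*K(T,D^{m/2})\,e^{\chi/2}h^{-d_-/2}\tau^{-l(l-1)/2}\Bigl(I(\bw)+\wt O(\theta)e^{\|\bw\|_2^2/2}\Bigr).
\end{equation}

\subsection{The integral over $V$}
\paragraph{Coordinates} In the real bulk, put $T=z+b$, $p=0$, $P=\eta$ and $d_o=0$. Lemma \ref{lem:tails}(b) gives $\|b\|\lesssim t^{-1/2}$.

In the complex bulk, use a unitary basis of $\C^m$ in which the real matrices are those of the form $\bigl(\begin{smallmatrix}B_1&B_2\\\bar B_2&\bar B_1\end{smallmatrix}\bigr)$. In this sense $\bz$ is real. Write
\[
T=O\,P^{-1/2}(\bz+b)P^{1/2}\,O^{-1},\qquad P=\eta+p,
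\]
where $O$ is orthogonal, $b=b^d$ is real, and $p=p^o$ is real symmetric. The range of $p$ has dimension $d_o=l(l+1)$. The real off-diagonal matrices form a space of dimension $2l^2$, on which commutation with $\bz$ is $2y$ times an isometry. Its skew-symmetric and symmetric parts are the directions of $O$ and $p$. By the inverse function theorem and scaling, these are coordinates within distance $cy$ of the orthogonal orbit of $\bz$, up to the stabiliser of $\bz$, and
\begin{equation}\label{eq:dT}
\mathrm dT=c_*y^{2l^2}\eta^{-d_o}\bigl(1+O(\|p\|/\eta+\|b\|/y)\bigr)\dd O\dd p\dd b.
\end{equation}
By Lemma \ref{lem:tails}(b), $T$ is within $\wt O(1/t)$ of a normal matrix with the spectrum of $\bz$. Looking at the symmetric and skew-symmetric parts of $T$, we see that it is also within $\wt O(1/t)$ of the orbit. Hence $\|p\|\lesssim\eta/(ty)\lesssim1$. The block $z+b_{11}$ and the leading $l\times l$ block of the Schur form represent $T$ on the same subspace, in an almost orthonormal and an orthonormal basis respectively. So again $\|b\|\lesssim t^{-1/2}$. By invariance we set $O=1$.

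In both bulks $\sqrt\sigma\,b$ has spectrum $\bw$, so $\sigma\|b\|_2^2\ge\|\bw\|_2^2$.

\paragraph{The saddle point} Substitute $Q=P^{1/2}(\eta+q)P^{1/2}$ in \eqref{eq:fourier}, with $q=q_0+i\hat q$. The Jacobian is $\eta^{m(m+1)/2}(1+\wt O(1/\eta))$, and
\[
e^{\frac12\tr Q}\det(Q+|A-T|^2)^{-1/2}=e^{-\Phi/2}\qquad\text{at}\quad\wt b=b^*.
\]
The blocks of $b$ and $\wt b$ have the same spectra as in \eqref{eq:pfPhi}, so $\chi$ is the same as there. We take $q_0^d=r/\eta$, which is real symmetric.

In the complex bulk, $\mc M(p,\cdot)$ is convex on real symmetric matrices. Its minimum $-\tau\|p_{12}\|_2^2/\alpha$ is attained at the matrix $q_*$ with $(q_*)_{12}=-\bar\beta p_{12}/\alpha$. Also $\mc M(p,-p)\le0$ by Lemma \ref{lem:traces}. Suppose that $\|p_{12}\|_2>\kappa^C\sqrt t$ with $C$ large, and take
\[
q_0^o=sq_*-(1-s)p,\qquad s=\kappa^C\sqrt t/\|p_{12}\|_2.
\]
This is admissible, and by convexity $\mc M(p,q_0)\le-\kappa^{2C}t\tau/\alpha\le-\kappa^3$. Then \eqref{eq:chernoff}, \eqref{eq:expand} and \eqref{eq:Sint} show that $J(T)$ is negligible. We may therefore assume $\|p\|\lesssim\sqrt t$. Now $q_*$ is admissible, and we take $q_0^o=q_*$.

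With these choices, and for $n:=\|\hat q^d\|+\sqrt t\|\hat q^o\|\lesssim1$, \eqref{eq:expand} reads
\begin{equation}\label{eq:boson}
-\frac\Phi2=-\frac\chi2-\frac\sigma2\|b\|_2^2-\frac\tau{2\alpha}\|p_{12}\|_2^2-\frac{h\eta^2}4\|\hat q^d\|_2^2-\frac\alpha2\|\hat q_{12}\|_2^2+\wt O(\theta).
\end{equation}
Larger $\hat q$ do not matter. Indeed, $\mc C_0$ is comparable to $\mathbf H=\bigoplus_aH_{z_a}$, so $\|\hat R\|_2^2\gtrsim n^2$ and $\|\hat R\|\le C\|\hat q\|/\eta$. Consequently
\[
\log\det(1+\hat R^2)\ge\frac{\|\hat R\|_2^2}{1+\|\hat R\|^2}\gtrsim\min(n^2,t\eta^2).
\]
We use this for $\kappa^C\le n\le N^C$ and \eqref{eq:decay} beyond, along with the trivial bound $|\E_QD^{m/2}|\le N^C$. The result is a relative error $O(e^{-\kappa})$.

\paragraph{The polynomial} Let $n\lesssim1$. The covariance $\mc C=(Q+|A-T|^2)^{-1}$ is obtained by multiplying the lower right block of $(\mc G^{-1}+E)^{-1}$ by $P^{-1/2}$ on both sides. So \eqref{eq:GEG} gives $\|\mc C-\mathbf H\|_2\lesssim\eta^{-2}$, and in particular $\|\mc C\|_2\lesssim1/\eta$.

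Let $v_a$ be the components of $V$ in our basis of $\C^m$. Then $D(V)$ is the determinant of the matrix of quadratic forms $v_a^*Zv_{a'}$, where $Z$ is a block of $\mc G_z$. These blocks satisfy $\|Z\|\le1/\eta$ and $\|Z\|_2\le C$. By Wick's theorem, the forms have means $\delta_{aa'}\tr H_{z_a}Z+\wt O(\eta^{-2})$, and their joint cumulants of order $j\ge2$ are $O((\|\mc C\|_2/\eta)^j)=\wt O(\eta^{-2j})$. Now factor out $\bigoplus_a\Gamma_{z_a}$, whose inverse has norm $\wt O(\eta/t)$ by Lemma \ref{lem:traces}. Since $D^{m/2}$ is a polynomial of fixed degree in the forms,
\[
\E_QD^{m/2}=\bigl(1+\wt O(\theta)\bigr)\gamma^{m/2},\qquad\gamma:=\prod_a\det\Gamma_{z_a}.
\]
Integrating \eqref{eq:boson} over $\hat q$, with $d_+=m(m+1)/2-d_o$, we find
\begin{equation}\label{eq:Vint}
K(T,D^{m/2})=c_*\bigl(1+\wt O(\theta)\bigr)\gamma^{m/2}h^{-d_+/2}\eta^{d_o}\alpha^{-d_o/2}\exp\Bigl(-\frac\chi2-\frac\sigma2\|b\|_2^2-\frac\tau{2\alpha}\|p_{12}\|_2^2\Bigr).
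\end{equation}

\subsection{Conclusion}
Insert \eqref{eq:Vint} in \eqref{eq:Sint}. The factors $e^{\pm\chi/2}$ cancel. In the real bulk, $d_++d_-=m^2$ and $\gamma=(h\sigma)^m$, so the prefactor is
\[
h^{-m^2/2}(h\sigma)^{m^2/2}=\sigma^{m^2/2}.
\]
In the complex bulk, $d_\pm=l^2$ and $\gamma=(h\sigma\tau/4y^2)^l$. The integral over $p$ gives $c_*(\alpha/\tau)^{d_o/2}$. Including \eqref{eq:dT}, the prefactor is $c_*$ times
\[
y^{2l^2}h^{-l^2}\tau^{-l(l-1)/2-l(l+1)/2}\,(h\sigma\tau/4y^2)^{l^2}=(\sigma/4)^{l^2}.
\]
In each case the power of $\sigma$ is exactly the Jacobian of $b\mapsto\hat b=\sqrt\sigma\,b$. Up to negligible terms, $J(T)\dd T$ has thus become
\[
c_*\Bigl(I(\bw)+\wt O(\theta)e^{\|\bw\|_2^2/2}\Bigr)e^{-\|\hat b\|_2^2/2}\dd\hat b
\]
on a ball $\|\hat b\|_2\le\kappa^C$. We may take $C$ much larger than $C_1$. Outside the ball this expression is then at most $e^{-\kappa^2}e^{-\|\hat b\|_2^2/4}$, so the restriction can be dropped. By the definition of $g$ and \eqref{eq:g}, the density of the eigenvalues is $c_*g(w)I(\bw)+\wt O(\theta)$. \qed

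\section{Proof of Theorem \ref{thm2}}\label{sec:iid}
We return to the original scale. We write $U\prec U'$ if $\mathbb P(|U|>N^\nu U')\le N^{-D}$ for all $\nu,D>0$ and large $N$. Let $v>\eta$ solve $v-\eta=v/(v^2+|\zeta|^2)$, and put $\varrho=v-\eta$. For $|\zeta|\le1-\omega$, $\varrho$ is of order one when $\eta\le1$, and implicit differentiation gives $|\Delta_\zeta\varrho|\le C(1+\eta)^{-3}$. We quote two results.

\begin{proposition}[{\cite[Theorem 5.2]{AEK}; see also \cite{CESreal}}]\label{prop:local}
Let $X$ be as in Theorem \ref{thm2}, where the law of $\xi$ may depend on $N$ if each moment stays bounded. Fix $\omega,\nu>0$. Uniformly in $|\zeta|\le1-\omega$ and $N^{-1+\nu}\le\eta\le N$, the resolvents of $X$ satisfy
\[
\eta\Tr{H_\zeta}-\varrho\prec\frac1{N\eta},\qquad
\max_{a,b}\Bigl|\Bigl(\mc G_\zeta-\varrho\begin{pmatrix}1&\zeta/v\\-\bar\zeta/v&1\end{pmatrix}\Bigr)_{ab}\Bigr|\prec\frac1{\sqrt{N\eta}}.
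\]
Also $\|X\|\prec1$, by the usual moment method.
\end{proposition}

\begin{proposition}[{\cite[Theorem 2.1]{TV08}}]\label{prop:least}
Let $\Xi$ be an $N\times N$ matrix of i.i.d.\ copies of a fixed variable with finite nonzero variance. For all $C,D>0$ there is a $C'$ such that $\mathbb P(\|(M+\Xi)^{-1}\|\ge N^{C'})=O(N^{-D})$, uniformly in deterministic $M$ with $\|M\|\le N^C$.
\end{proposition}

By a net argument, Proposition \ref{prop:local} holds for all $\zeta$ and $\eta$ simultaneously. Since $\eta^2\tr H_\zeta$ and $\eta\max|(\mc G_\zeta)_{ab}|$ increase with $\eta$ \cite[Lemma 10.2]{BK}, for $N^{-2}\le\eta\le N$ we also have
\begin{equation}\label{eq:mono}
\eta^2\tr H_\zeta\prec1+N\eta,\qquad\max|(\mc G_\zeta)_{ab}|\prec1+1/(N\eta).
\end{equation}

\paragraph{A Gauss-divisible matrix} Let $t=N^{-\epsilon}$ with $\epsilon$ small. Let $A$ have i.i.d.\ entries distributed as $N^{-1/2}(1+t)^{3/2}\xi\iota$, where $\iota$ is an independent Bernoulli variable with mean $(1+t)^{-3}$. Put $X'=(1+t)^{-1/2}(A+\sqrt tB)$. The entries of $\sqrt NX'$ have the first three moments of $\xi$, and the fourth moments differ by $O(t)$; compare \cite{EYY}.

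\begin{lemma}\label{lem:regular}
With probability $1-O(N^{-D})$, the pair $(A,t)$ is $t^{-C}$-regular at $z'=\sqrt{1+t}\,z$, for an absolute constant $C$, and $(1+t)\sigma_{z'}^A=1+O(N^{-1/7})$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:local}, $\|A\|\le1/t$, and for $\zeta$ near $z'$ the equation $t\Tr{H_\zeta}=1$ has a solution $\eta_\zeta$ of order $t$. At $\eta=\eta_{z'}$ we then have $ct^2/(1+|\zeta-z'|^2)\le H_\zeta,\wt H_\zeta\le Ct^{-2}$ for every $\zeta$. These trivial bounds give (R1)--(R3).

Let $\varphi(\zeta)$ be $\Tr{Y_\zeta}$ evaluated at $\eta_\zeta$. At fixed $\eta$ we have $\partial_\zeta\Tr{Y_\zeta}=-\eta^2\Tr{H_\zeta\wt H_\zeta}$ and $\partial_{\bar\zeta}\Tr{H_\zeta}=\Tr{H_\zeta^2A_\zeta}$. The derivatives of $\Tr{Y_\zeta}$ and $\Tr{H_\zeta}$ in $\eta^2$ are $-\Tr{H_\zeta^2A_\zeta}$ and $-\Tr{H_\zeta^2}$. Implicit differentiation therefore gives $\partial_\zeta\varphi=-\sigma_\zeta^A$, and the second derivatives of $\varphi$ are $O(t^{-C})$. The local law gives $\varphi(\zeta)=-\zeta/(1+t)+O(N^{-1/3})$. Now take difference quotients with step $N^{-1/6}$.
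\end{proof}

Take $\epsilon$ so small that Theorem \ref{thm1} applies, conditionally on $A$, for the finitely many $(k,l)$ used below. The exceptional event contributes $O(N^{m-D})$. Thus Theorem \ref{thm2} holds for $X'$, and off that event the rescaled correlation functions of $X'$ are bounded on bounded sets.

\paragraph{Comparison} Let $w_i=\sqrt N(\lambda_i-z)$ run over all the eigenvalues, and let $Z(f)=\sum_if(w_i)$.

\begin{lemma}\label{lem:compare}
Let $f_1,\dots,f_n$ be supported in a fixed disc, with $\|f_j\|_{C^2}\le1$. For both $X$ and $X'$ we have $Z(f_j)\prec1$, and the two values of $\E\prod_jZ(f_j)$ differ by $O(N^{-\epsilon/40})$.
\end{lemma}
\begin{proof}
Put $a=\epsilon/10$, $\eta=N^{-1-a}$ and $\zeta=z+w/\sqrt N$. Define
\[
L_\eta(\zeta)=\tfrac12\log\det(\eta^2+|X-\zeta|^2),\qquad Z_\eta(f)=\frac1{2\pi}\int\Delta f(w)L_\eta(\zeta)\dd w,
\]
so that $Z=Z_0$. Below, events of probability $O(N^{-D})$ are handled by trivial polynomial bounds.

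\emph{Size.} Integrate the averaged local law from $\eta$ to $N$, using \eqref{eq:mono} on the smallest scales. This shows that $L_\eta$ is a constant minus $N\int_\eta^N\varrho$, up to an error $\prec1$. Moving the Laplacian onto $\varrho$ gives $Z_\eta(f_j)\prec1$.

\emph{Small singular values.} Let $s_*$ be the least singular value of $X-\zeta$. We claim that
\begin{equation}\label{eq:smallball}
\mathbb P(s_*\le s)\le CN^{2\nu}(Ns+N^{-1/2})\qquad(s\le1/N,\ \nu>0).
\end{equation}
We use the distance argument of \cite{RV}, with the local law at scale $N^{-1+\nu}$. If $s_*\le s$, the corresponding left singular vector $\mathbf u$ satisfies $|\mathbf u_i|^2\le CN^{-1+\nu}$. So $|\mathbf u_i|^2\ge1/(2N)$ for at least $cN^{1-\nu}$ indices $i$. Let $\mathbf v$ be a unit null vector of the rows of $X-\zeta$ other than the $i$th, chosen as a function of those rows. For each such $i$,
\begin{equation}\label{eq:row}
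|((X-\zeta)\mathbf v)_i|\le s\sqrt{2N}.
\end{equation}
Deleting row $i$ of $X-\zeta$ changes the diagonal entries of $\mc G$ to $\mc G_{jj}-\mc G_{ji}\mc G_{ij}/\mc G_{ii}=O(1)$, so also $|\mathbf v_j|^2\le CN^{-1+\nu}$. One of $\Re\mathbf v$ and $\Im\mathbf v$ has norm at least $1/\sqrt2$. By the Berry--Esseen theorem, \eqref{eq:row} therefore has probability $O(Ns+N^{-1/2+\nu})$. Markov's inequality gives \eqref{eq:smallball}.

\emph{Removing $\eta$.} We have $L_\eta-L_0=\frac12\sum_i\log(1+\eta^2/s_i^2)$, summed over the singular values. By \eqref{eq:mono}, the number of these below $s$ is $\prec1+Ns$. So the sum is $\prec N^{-a}$ on $\{s_*\ge N^{-1-a/2}\}$, and $\prec1$ on $\{s_*\ge N^{-C'}\}$. The event $\{s_*<N^{-C'}\}$ has probability $O(N^{-D})$ by Proposition \ref{prop:least}, applied to $X$ or to the Gaussian part of $X'$. Its contribution is controlled by the Cauchy--Schwarz inequality, since $\int(L_\eta-L_0)^2\dd w\le N^C(1+\|X\|)^C$ over the disc. With \eqref{eq:smallball} we obtain
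\[
Z(f_j)\prec1,\qquad\E|Z(f_j)-Z_\eta(f_j)|=O(N^{-a/3}).
\]
These steps apply equally to $X'$. So replacing $Z$ by $Z_\eta$ in the product costs $O(N^{-a/4})$.

\emph{Matching moments.} As in \cite{KY}, interpolate linearly between the two laws of a single entry. Proposition \ref{prop:local} holds along the path. The derivative of $\E\prod_jZ_\eta(f_j)$ is a sum of $N^2$ terms, each comparing the two laws in one entry. The $j$th derivative of $L_\eta$ in that entry is $O(\max|\mc G_{ab}|^j)\prec N^{ja}$. By the resolvent expansion, this bound and $Z_\eta\prec1$ persist when the entry is changed by at most $N^{-1/3}$. A Taylor expansion about zero, with a fifth order remainder, bounds the total by $N^2(tN^{-2}+N^{-5/2})N^{5a+\nu}=O(N^{-\epsilon/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $F$ be a function on $\C^n$ with bounded support and Lipschitz norm at most $L$. Its sum over distinct indices is a linear combination of unrestricted sums of such functions. Approximate each of these using a smooth product partition of unity at scale $s$. By Lemma \ref{lem:compare}, the expected sums for $X$ and $X'$ differ by $O(L(sN^\nu+s^{-4n}N^{-\epsilon/40}))$. Choosing $s$, we get
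\begin{equation}\label{eq:lip}
\Bigl|\E_X\sum_{\text{distinct}}F(w_{i_1},\dots,w_{i_n})-\E_{X'}\sum_{\text{distinct}}F(w_{i_1},\dots,w_{i_n})\Bigr|\le CLN^{-c}.
\end{equation}
This settles the complex bulk.

In the real bulk we must separate real from non-real eigenvalues. Let $s=N^{-c/2}$. For $X'$, the boundedness of the one- and two-point functions shows that a fixed disc contains $O(s)$ pairs with $|w_i-w_j|\le8s$ on average. By \eqref{eq:lip} with $L=O(1/s)$, the same holds for $X$ with $4s$ in place of $8s$. Non-real eigenvalues come in conjugate pairs. Hence, for both matrices, with probability $1-O(s)$ no $w_i$ in the disc has $0<|\Im w_i|\le2s$.

Let $\phi$ be a Lipschitz cutoff equal to $1$ on $[-s,s]$ and supported in $[-2s,2s]$. On the above event, the sum of $f$ equals the sum over distinct indices of
\[
F=f(\Re w_1,\dots,\Re w_k,w_{k+1},\dots,w_{k+l})\prod_{j\le k}\phi(\Im w_j)\prod_{j>k}\bigl(1-\phi(\Im w_j)\bigr)1_{\Im w_j>0}.
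\]
Both sums are $\prec1$ by Lemma \ref{lem:compare}, so the complementary event contributes $O(sN^\nu)$. Since $F$ has Lipschitz norm $O(1/s)$, \eqref{eq:lip} transfers the result from $X'$ to $X$.
\end{proof}

\end{document}
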